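\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Completeness of $2D$ Orthogonal $q$-Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second family of $q$-$2D$ Hermite polynomials of Ismail and Zhang has infinitely many orthogonality measures. We prove that it is complete in $L^2$ of none of them: its closed span always has infinite codimension. The exponent is sharp, since one explicit measure makes the family complete in $L^p$ for every $p<2$. The same holds for every indeterminate rotation invariant moment problem on $\R^d$, $d\ge2$, with no symmetry assumed of the representing measure. Such problems therefore have no analogue of the $N$-extremal solutions. We also show that the discrete orthogonality measures are dense among all orthogonality measures, and we describe the closed span by $q$-Bessel functions.
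\end{abstract}

\subjclass[2020]{Primary 33D50, 44A60; Secondary 41A10, 42C05, 46E22.}
\keywords{$q$-$2D$ Hermite polynomials, orthogonality measures, completeness, indeterminate moment problems, $N$-extremal measures, reproducing kernels, $q$-Bessel functions.}
\maketitle
\tableofcontents

\section{Introduction}

The polynomials
\begin{equation}\label{eqh}
h_{m,n}(z_1,z_2|q)=\sum_{j=0}^{\min(m,n)}\gauss{m}{j}\gauss{n}{j}(-1)^jq^{(m-j)(n-j)}(q;q)_j\,z_1^{m-j}z_2^{n-j},\qquad 0<q<1,
\end{equation}
are one of two $q$-analogues of It\^o's complex Hermite polynomials \cite{Ito} constructed by Ismail and Zhang \cite{IZ}. Their other analogue and their $q$-disk polynomials are orthogonal on a compact set. By the Weierstrass theorem each of those two families has a single normalized orthogonality measure and is complete. The family \eqref{eqh} behaves differently. Its orthogonality relation \cite[\S4]{IZ} is
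\begin{equation}\label{eqorth}
\int_{\R^2}h_{m,n}(z,\bar z|q)\overline{h_{s,t}(z,\bar z|q)}\,\frac{dx\,dy}{\pi\log q^{-1}\,(-z\bar z;q)_\infty}
=\frac{(q;q)_m(q;q)_n}{q^{(m-n)^2/2+(m+n)/2}}\,\delta_{m,s}\delta_{n,t},
\end{equation}
and Ismail and Zhang obtain infinitely many further orthogonality measures from the $q$-Laguerre moment problem. All of these are rotation invariant. The construction was extended to general radial measures in \cite{IZ2}.

An orthogonality relation gives expansions of arbitrary functions only when the system is complete. On the line this can always be arranged, because every indeterminate moment problem has solutions, called $N$-extremal, in whose $L^2$ spaces the polynomials are dense \cite{Akh}. Density in $L^p$ on the line is treated in \cite{BC}, and \cite{BS} is a recent study of $N$-extremal measures. In several variables a solution with dense polynomials is often called canonical. Products of $N$-extremal measures are examples, and Zagorodnyuk \cite{Zag} describes canonical solutions under Carleman type conditions. General references are \cite{Fug83}, \cite{PS} and \cite{Sch}.

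The closest earlier work is by Berg and Thill \cite{BT}. They found determinate rotation invariant measures for which the polynomials are not dense in $L^2$. Their criterion for density also shows that the polynomials are never dense for an indeterminate measure which is itself rotation invariant. This covers the measures listed in \cite{IZ}. It does not address the measures without symmetry that have the same moments. These include all the discrete ones, and a canonical solution would have to be discrete.

In this work we decide completeness for all orthogonality measures. Let $\mu$ be any indeterminate rotation invariant measure on $\R^d$, $d\ge2$. Our main result, Theorem \ref{thmMain}, says that for \emph{every} measure $\nu$ with the moments of $\mu$ the closure of the polynomials has infinite codimension in $L^p(\nu)$, $2\le p<\infty$, while for a suitable $\nu$ the polynomials are dense in $L^p(\nu)$ for all $p<2$. The second half follows from known arguments. To our knowledge the first half is new, even in the weaker form of non-density in $L^2$ for the family \eqref{eqh}. We do not obtain a parametrization of all the orthogonality measures.

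Section 2 contains notation and the classical results that we need. In Section 3 we compute the reproducing kernel of the closure of the polynomials, and in Section 4 we find its behavior at infinity. The main theorem is proved in Section 5. The idea of comparing the distant zeros of several kernel functions comes from the proofs that a ball has no orthogonal basis of exponentials \cite{Fug74}, \cite{IKP}. Those proofs use translation invariance and Bessel asymptotics. Neither is available here, and we use a reflection argument instead. In Section 6 we show that discrete solutions exist and are weakly dense among all solutions. Section 7 makes the results explicit for the polynomials \eqref{eqh}.

\section{Preliminaries}

Our $q$-series notation is that of \cite{GR}. Measures are positive Borel measures with finite moments of all orders. A measure is \emph{indeterminate} if some other measure has the same moments, and \emph{discrete} if its support has no finite accumulation point. Function spaces are real unless stated otherwise; complexification does not affect density or codimension.

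Let $d\ge2$, let $\Sp$ be the unit sphere of $\R^d$, and let $\omega$ be its normalized surface measure. Let $\cY_k$ be the space of spherical harmonics of degree $k$, with orthonormal basis $\{Y_{k,i}\}$ and dimension $N_k=O(k^{d-2})$. We use the following facts \cite[Chapter IV]{SW}. Every polynomial in $x=r\theta$ is a sum of terms $r^kQ(r^2)Y(\theta)$ with $Y\in\cY_k$ and $Q$ a polynomial. Moreover
\begin{equation}\label{eqZ}
\sum_iY_{k,i}(\theta)Y_{k,i}(\phi)=Z_k(\theta\cdot\phi),\qquad |Z_k(s)|\le Z_k(1)=N_k\quad(-1\le s\le1),
\end{equation}
where $Z_k$ is a polynomial of degree $k$ and of the parity of $k$. Bernstein's inequality then gives
\begin{equation}\label{eqZC}
|Z_k(s)|\le N_k(2|s|+1)^k,\qquad s\in\mathbb{C}.
\end{equation}

The \emph{radial distribution} of a measure $\nu$ on $\R^d$ is the symmetric measure $\tau$ on $\R$ with $\int g\,d\tau=\int g(|x|)\,d\nu$ for bounded even $g$. The rotation invariant measure with radial distribution $\tau$ is given by
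\[
\int f\,d\mu_\tau=\int_\R\int_\Sp f(r\theta)\,d\omega(\theta)\,d\tau(r).
\]

If a measure $\tau$ on $\R$ is determinate, then the polynomials are dense in $L^2(\tau)$. If $\tau$ is an indeterminate probability measure with orthonormal polynomials $P_n$, then the following hold. See \cite{Akh} for (a) and (b), and \cite{Berg} for (c).
\begin{itemize}
\item[(a)] The series $\sum_n|P_n(\zeta)|^2$ converges locally uniformly in $\mathbb{C}$.
\item[(b)] Exactly one $N$-extremal solution $\tau_0$ has an atom at $0$. Its atoms are the zeros of $r\sum_nP_n(r)P_n(0)$, and the mass at an atom $r$ is $1/\sum_nP_n(r)^2$. The polynomials are dense in $L^2(\tau_0)$.
\item[(c)] Some solution has a positive continuous density $w$ with $\int_\R|\log w(t)|(1+t^2)^{-1}dt<\infty$.
\end{itemize}
When $\tau$ is symmetric, so is $\tau_0$, by uniqueness. In that case we may also take $w$ even, by averaging $w(t)$ and $w(-t)$.

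We also use Richter's theorem \cite[Chapter 1]{Sch}. Given a finite measure on a Borel set and finitely many integrable functions, there is a finitely supported measure on that set which gives these functions the same integrals.

The next lemma is a standard approximation argument; compare \cite{BC} and \cite{BT}.

\begin{lem}\label{lemRad}
Let $\nu$ have radial distribution $\tau$, and suppose that the polynomials are dense in $L^2(\tau)$. Then the polynomials are dense in $L^p(\nu)$ for $1\le p<2$. No other measure has both the moments and the radial distribution of $\nu$.
\end{lem}

\begin{proof}
Let $g$ be even, continuous and compactly supported, and choose even polynomials $Q_n\to g$ in $L^2(\tau)$. For every polynomial $P$, H\"older's inequality gives
\[
\|P(x)\,(g-Q_n)(|x|)\|_{L^p(\nu)}\le\|P\|_{L^{2p/(2-p)}(\nu)}\,\|g-Q_n\|_{L^2(\tau)}\to0.
\]
The functions $P(x)g(|x|)$ span a dense subspace of $C_0(\R^d)$, by the Stone--Weierstrass theorem. This proves density. The case $p=1$ shows that the integrals of these functions depend only on $\tau$ and on the moments of $\nu$.
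\end{proof}

In particular $\mu_\tau$ is determinate whenever $\tau$ is. \emph{From now on $\mu=\mu_\tau$ is an indeterminate rotation invariant probability measure, and $V$ is the set of all measures with the moments of $\mu$.} Thus $\tau$ is indeterminate, and its support is unbounded.

\section{The Reproducing Kernel}

By (a), the closure $\cE$ of the polynomials in $L^2(\tau)$ is a Hilbert space of entire functions, and
\begin{equation}\label{eqbpe}
\sup_{|\zeta|\le R}|f(\zeta)|\le C_R\|f\|,\qquad f\in\cE.
\end{equation}
Let $\cE_k$ be the closed subspace of functions that vanish at $0$ to order at least $k$. The space $\cE_k\ominus\cE_{k+1}$ is one dimensional. Let $F_k$ be its unit vector, normalized by
\[
F_k(r)=\kappa_kr^k+\cdots,\qquad\kappa_k>0.
\]
Since $\bigcap_k\cE_k=\{0\}$, the $F_k$ form an orthonormal basis of $\cE$. The symmetry of $\tau$ gives $F_k(-r)=(-1)^kF_k(r)$. Put
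\[
a_k=\frac{\kappa_{k+1}}{\kappa_k},\qquad G_k(r)=F_k(r)-a_krF_{k+1}(r),\qquad
K_k(r,\rho)=\sum_{j=0}^\infty F_{k+2j}(r)F_{k+2j}(\rho).
\]

\begin{thm}\label{thmF}
We have $a_k\to0$ and
\begin{gather}
\frac{F_k(r)}{r}=a_{k-1}F_{k-1}(r)+a_kF_{k+1}(r),\qquad G_k(r)=a_{k-1}rF_{k-1}(r),\qquad k\ge1,\label{eqrec}\\
(r^2-\rho^2)K_k(r,\rho)=r^2F_k(r)G_k(\rho)-\rho^2G_k(r)F_k(\rho),\qquad k\ge0.\label{eqCD}
\end{gather}
For $\rho>0$, no two consecutive $F_k$ vanish at $\rho$, and
\begin{equation}\label{eqroot}
\lim_{k\to\infty}\left|\frac{F_k(\rho)}{\kappa_k}\right|^{1/k}=\lim_{k\to\infty}\left|\frac{G_k(\rho)}{\kappa_k}\right|^{1/k}=\rho.
\end{equation}
\end{thm}

\begin{proof}
Let $Tf(r)=(f(r)-f(0))/r$. Splitting the integral at $|r|=R$ and using the maximum principle, we find for a polynomial $f$ that
\[
\|Tf\|^2\le R^{-2}\sup_{|\zeta|=R}|f(\zeta)-f(0)|^2+R^{-2}\|f-f(0)\|^2.
\]
By \eqref{eqbpe}, $T$ is bounded on $\cE$ and the inequality holds for all $f\in\cE$. A weakly null sequence $f_n$ tends to zero locally uniformly. Hence $\limsup\|Tf_n\|\le\sup\|f_n\|/R$ for every $R$, and $T$ is compact.

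Let $k\ge1$. Then $TF_k\in\cE_{k-1}$, and comparison of leading coefficients gives $\langle TF_k,F_{k-1}\rangle=a_{k-1}$. By parity $\langle TF_k,F_k\rangle=0$. For $j>k$ we have $\langle TF_k,F_j\rangle=\langle F_k,TF_j\rangle$, which is $a_k$ if $j=k+1$ and zero otherwise. This proves \eqref{eqrec}. Compactness gives $a_{k-1}\le\|TF_k\|\to0$.

Let $W_k$ be the right-hand side of \eqref{eqCD}. Substituting $a_krF_k=F_{k+1}-a_{k+1}rF_{k+2}$, we obtain
\begin{align*}
W_k-(r^2-\rho^2)F_k(r)F_k(\rho)&=a_kr\rho\,[\rho F_{k+1}(r)F_k(\rho)-rF_k(r)F_{k+1}(\rho)]\\
&=a_{k+1}r\rho\,[rF_{k+2}(r)F_{k+1}(\rho)-\rho F_{k+1}(r)F_{k+2}(\rho)]=W_{k+2}.
\end{align*}
The sequences $(F_k(r))$ and $(F_k(\rho))$ are square summable by \eqref{eqbpe}. So $W_k\to0$, and \eqref{eqCD} follows by summation.

If two consecutive $F_k$ vanished at $\rho>0$, then all would vanish there, by \eqref{eqrec}. This is impossible because $1\in\cE$. Now let $J_k$ be the Jacobi matrix with zero diagonal and off-diagonal entries $a_k,a_{k+1},\dots$. The vector $v=(F_j(\rho))_{j\ge k}\in\ell^2$ satisfies
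\[
(I-\rho J_k)v=\rho a_{k-1}F_{k-1}(\rho)\,(1,0,0,\dots).
\]
Since $\|J_k\|\to0$, we get $F_k(\rho)=\rho a_{k-1}F_{k-1}(\rho)(1+o(1))$. Thus $F_k(\rho)\ne0$ for large $k$, and the ratio of consecutive terms of $F_k(\rho)/\kappa_k$ tends to $\rho$. Together with $G_k(\rho)/\kappa_k=\rho F_{k-1}(\rho)/\kappa_{k-1}$, this gives \eqref{eqroot}.
\end{proof}

\begin{thm}\label{thmK}
For every $\nu\in V$, the continuous functions
\begin{equation}\label{eqbasis}
x=r\theta\ \mapsto\ F_n(r)Y_{k,i}(\theta),\qquad 0\le k\le n,\quad n-k\ \text{even},
\end{equation}
form an orthonormal basis of the closure of the polynomials in $L^2(\nu)$. The kernel of this basis,
\begin{equation}\label{eqK}
K(r\theta,\rho\phi)=\sum_{k=0}^\infty K_k(r,\rho)Z_k(\theta\cdot\phi),
\end{equation}
converges locally uniformly on $\R^d\times\R^d$.
\end{thm}

\begin{proof}
By \eqref{eqbpe} and the Schwarz lemma, $|F_n(r)|\le C_{2R}2^{-n}$ for $|r|\le R$. With \eqref{eqZ} this shows that the sum of the squares of the functions \eqref{eqbasis} converges locally uniformly. These functions are orthonormal in $L^2(\mu)$. They therefore span a Hilbert space $\cH$ of continuous functions, in which norm convergence implies pointwise convergence.

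The closed span of $F_k,F_{k+2},\dots$ consists of the functions in $\cE_k$ with the parity of $k$. The polynomials $r^kQ(r^2)$ are dense in it. Indeed, from a sequence of approximating polynomials we may remove the part of the wrong parity and the terms of degree less than $k$, all of which tend to zero. It follows that the polynomials on $\R^d$ form a dense subspace of $\cH$. On polynomials the norms of $L^2(\mu)$ and $L^2(\nu)$ agree. Hence $\cH$ is mapped isometrically onto the closure of the polynomials in $L^2(\nu)$.
\end{proof}

\section{Asymptotics}

Define nonzero constants $b_k$ by $b_0=b_1=1$ and $a_kb_{k+1}=-a_{k-1}b_{k-1}$. Put $g_k=b_kG_k$ and
\begin{equation}\label{eqAB}
A(s;\rho)=\sum_{k\ \mathrm{even}}g_k(\rho)Z_k(s),\qquad B(s;\rho)=\sum_{k\ \mathrm{odd}}g_k(\rho)Z_k(s).
\end{equation}
For $y=\rho\phi$ with $\rho>0$ and $\phi\in\Sp$, write $A_y(\theta)=A(\theta\cdot\phi;\rho)$ and $B_y(\theta)=B(\theta\cdot\phi;\rho)$. These functions play the roles of the cosine and sine parts of a plane wave. Finally let $\Phi(r)=|F_0(r)|+|F_1(r)|$, which is positive for $r>0$.

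\begin{thm}\label{thmAs}
For $\rho>0$ the series \eqref{eqAB} converge locally uniformly in $s\in\mathbb{C}$. Their coefficients satisfy
\begin{equation}\label{eqg}
g_{k-1}(\rho)-g_{k+1}(\rho)=\frac{b_{k-1}}{a_{k-1}b_k}\,\frac{g_k(\rho)}{\rho},\qquad k\ge1.
\end{equation}
For fixed $y\ne0$ and $r\to\infty$ we have, uniformly in $\theta\in\Sp$,
\begin{equation}\label{eqAs}
K(r\theta,y)=F_0(r)A_y(\theta)+F_1(r)B_y(\theta)+o(\Phi(r)).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eqrec}, $g_{k+1}=-a_{k-1}b_{k-1}\rho F_k$. Hence $g_{k-1}-g_{k+1}=b_{k-1}F_{k-1}$, which is \eqref{eqg}.

The quantities $\hat F_k=\kappa_kF_k(r)$ and $\hat b_k=\kappa_kb_k$ satisfy
\[
\hat F_{k+1}=r^{-1}\hat F_k-a_{k-1}^2\hat F_{k-1},\qquad\hat b_{k+1}=-a_{k-1}^2\hat b_{k-1}.
\]
Fix $0<\epsilon<1$. For all large $k$ we have $a_{k-1}^2\le\epsilon^2/2$. Induction therefore gives a constant $C$ such that, for all $k\ge0$ and $r\ge2/\epsilon$,
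\begin{equation}\label{eqdom}
\kappa_k|b_k|\le C\epsilon^k,\qquad\kappa_k|F_k(r)|\le C\epsilon^k\Phi(r),\qquad\kappa_k|G_k(r)|\le2Cr\epsilon^k\Phi(r).
\end{equation}
The last bound uses $\kappa_kG_k(r)=\hat F_k-r\hat F_{k+1}$. By \eqref{eqroot}, the numbers $|F_k(\rho)|/\kappa_k$ and $|G_k(\rho)|/\kappa_k$ are $O((\rho+1)^k)$. As $\epsilon$ is arbitrary, $|g_k(\rho)|^{1/k}\to0$. The convergence of \eqref{eqAB} now follows from \eqref{eqZC}.

Take $\epsilon=1/(2\rho+2)$ in \eqref{eqdom}. Formula \eqref{eqCD} gives $|K_k(r,\rho)|\le C'2^{-k}\Phi(r)$ for all $k$ and all $r\ge2/\epsilon$. Now fix $k$, and let $\bar k\in\{0,1\}$ be its residue modulo $2$. The recurrence \eqref{eqrec} gives $F_k(r)=b_kF_{\bar k}(r)+O(\Phi(r)/r)$, so by \eqref{eqCD}
\[
K_k(r,\rho)=g_k(\rho)F_{\bar k}(r)+O(\Phi(r)/r).
\]
Divide \eqref{eqK} by $\Phi(r)$ and apply Tannery's theorem to obtain \eqref{eqAs}.
\end{proof}

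\begin{lem}\label{lemInd}
Let $0<|y_0|<\dots<|y_M|$, and let $c_0,\dots,c_M$ be real numbers, not all zero. Then neither $\sum c_iA_{y_i}$ nor $\sum c_iB_{y_i}$ vanishes identically on $\Sp$.
\end{lem}

\begin{proof}
Write $y_i=\rho_i\phi_i$, and let $l$ be the largest index with $c_l\ne0$. The component in $\cY_k$ of $\sum c_i(A_{y_i}+B_{y_i})$ takes at $\phi_l$ the value
\[
b_k\sum_{i\le l}c_iG_k(\rho_i)Z_k(\phi_i\cdot\phi_l).
\]
By \eqref{eqZ} and \eqref{eqroot} the term $i=l$ dominates as $k\to\infty$. So this component is nonzero for all large $k$, even or odd.
\end{proof}

\begin{lem}\label{lemDir}
Let $\nu\in V$ and $\phi\in\Sp$. There are points $x_n\in\supp\nu$ such that $|x_n|\to\infty$ and $x_n/|x_n|$ converges to $\phi$ or to $-\phi$.
\end{lem}

\begin{proof}
Otherwise there are $R>0$ and $0<\delta<1$ such that $|x\cdot\phi|\le\delta|x|$ whenever $x\in\supp\nu$ and $|x|>R$. Put $m_n=\int r^{2n}d\tau=\int|x|^{2n}d\nu$. Then
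\[
m_n\int_\Sp(\theta\cdot\phi)^{2n}d\omega(\theta)=\int(x\cdot\phi)^{2n}d\nu\le R^{2n}+\delta^{2n}m_n.
\]
Since $\tau$ has unbounded support, $m_n^{1/2n}\to\infty$. Dividing by $m_n$, taking $2n$-th roots and letting $n\to\infty$, we reach the contradiction $1\le\delta$.
\end{proof}

\section{Completeness}

We can now state the main result.

\begin{thm}\label{thmMain}
Let $\mu$ be an indeterminate rotation invariant measure on $\R^d$, $d\ge2$.
\begin{itemize}
\item[(i)] For every measure $\nu$ with the moments of $\mu$, and every $2\le p<\infty$, the closure of the polynomials has infinite codimension in $L^p(\nu)$.
\item[(ii)] There is a measure $\nu$ with the moments of $\mu$ such that the polynomials are dense in $L^p(\nu)$ for all $1\le p<2$.
\end{itemize}
\end{thm}

Two consequences are worth recording ahead of the proof. Both fail on the line.

\begin{cor}
Suppose that the operators of multiplication by $x_1,\dots,x_d$, defined on the polynomials in the complexification of $\cH$, have strongly commuting self-adjoint extensions in a Hilbert space $\mathcal{K}\supset\cH$. Then $\mathcal{K}\ominus\cH$ is infinite dimensional.
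\end{cor}

\begin{proof}
The joint spectral measure at the vector $1$ is a measure $\nu\in V$. The functional calculus gives an isometry of $L^2(\nu)$ into $\mathcal{K}$ that fixes the polynomials. Now apply (i).
\end{proof}

\begin{cor}
Let $\nu$ be any measure on $\R^d$, $d\ge2$, whose moment functional is rotation invariant. Then the codimension of the closure of the polynomials in $L^2(\nu)$ is $0$ or $\infty$.
\end{cor}

\begin{proof}
The average of $\nu$ over the rotations has the same moments as $\nu$. If $\nu$ is indeterminate, then (i) applies. Otherwise $\nu$ is itself rotation invariant. Suppose that the polynomials are not dense. By \cite{BT}, $\nu$ is then carried by a sequence of spheres whose radii tend to infinity. Some nonzero function $g(r)Y(\theta)\in L^2(\nu)$, with $Y\in\cY_k$, is orthogonal to the polynomials. Here $k\ge1$, because the radial distribution of $\nu$ is determinate by (b) and (c). So $g$ vanishes near $0$. For every $j\ge0$ and $Y'\in\cY_{k+j}$, the function $r^{-j}g(r)Y'(\theta)$ is then also orthogonal to the polynomials.
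\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We may assume that $\mu$ is a probability measure. Part (ii) holds with $\nu=\mu_{\tau_0}$, by (b) and Lemma \ref{lemRad}. In part (i) it is enough to treat $p=2$. Indeed, for $p>2$ every function in $L^2(\nu)$ orthogonal to the polynomials defines a continuous functional on $L^p(\nu)$ that annihilates them.

Suppose then that $\nu\in V$ and that $L^2(\nu)\ominus\cH$ has a finite orthonormal basis $u_1,\dots,u_M$, where $M=0$ is allowed. Put $\Lambda=\supp\nu$.

\smallskip
\emph{Step 1: $\nu$ is discrete.} Multiplication by the indicator function of a ball $\Omega$ is an orthogonal projection in $L^2(\nu)$. Computed in the basis formed by \eqref{eqbasis} and the $u_i$, its trace is at most $\int_\Omega K(x,x)\,d\nu+M<\infty$. So the projection has finite rank, and the restriction of $\nu$ to $\Omega$ has finite support. Parseval's identity for the indicator functions of two distinct atoms now gives
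\begin{equation}\label{eqPar}
K(x,y)=-\sum_{i=1}^Mu_i(x)u_i(y),\qquad x,y\in\Lambda,\quad x\ne y.
\end{equation}

\emph{Step 2: a determinant identity.} Call a finitely supported function $c:\Lambda\setminus\{0\}\to\R$ \emph{admissible} if $\sum_yc(y)u_i(y)=0$ for $1\le i\le M$. Write $A_c=\sum_yc(y)A_y$ and $B_c=\sum_yc(y)B_y$. We claim that
\begin{equation}\label{eqdet}
A_cB_{c'}-B_cA_{c'}=0\quad\text{on }\Sp,\qquad\text{for all admissible }c,c'.
\end{equation}
Fix $\phi\in\Sp$, and choose $x_n=r_n\theta_n\in\Lambda$ as in Lemma \ref{lemDir}, so that $\theta_n$ tends to a point $\phi'=\pm\phi$. Along a subsequence, $(F_0(r_n),F_1(r_n))/\Phi(r_n)$ converges to a vector $(\alpha,\beta)\ne(0,0)$. If $c$ is admissible, then \eqref{eqPar} gives $\sum_yc(y)K(x_n,y)=0$ for large $n$. By \eqref{eqAs},
\[
\alpha A_c(\phi')+\beta B_c(\phi')=0.
\]
The vector $(\alpha,\beta)$ does not depend on $c$. Hence the determinant in \eqref{eqdet} vanishes at $\phi'$. It is an odd function, so it vanishes at $\phi$, and the claim follows.

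The set $\Lambda$ is unbounded. We can therefore fix an admissible $c\ne0$ supported on $M+1$ points with distinct positive moduli. The admissible functions have codimension at most $M$ among the finitely supported ones. So \eqref{eqdet} shows that the functions
\begin{equation}\label{eqU}
U_y=A_cB_y-B_cA_y,\qquad y\in\Lambda\setminus\{0\},
\end{equation}
span a space of dimension at most $M$.

\smallskip
\emph{Step 3: reflection.} The functions $A_c$ and $B_c$ are real analytic on the connected manifold $\Sp$. By Lemma \ref{lemInd} there is $\eta\in\Sp$ with $A_c(\eta)B_c(\eta)\ne0$. Since $d\ge2$, we can choose $\phi\in\Sp$ perpendicular to $\eta$. After replacing $\phi$ by $-\phi$ if necessary, Lemma \ref{lemDir} provides points $y_n=\rho_n\phi_n\in\Lambda$ with $\rho_n\to\infty$ and $\phi_n\to\phi$.

Consider the great circle $\gamma(t)=\phi\cos t+\eta\sin t$. We have $\gamma(t)\cdot\phi_n=\sigma_n\cos(t-t_n)$, where $\sigma_n\to1$ and $t_n\to0$. Define
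\begin{gather*}
\mathsf{A}=A_c\circ\gamma,\qquad\mathsf{B}=B_c\circ\gamma,\qquad U_n=U_{y_n}\circ\gamma,\\
A_n(t)=A(\sigma_n\cos(t-t_n);\rho_n),\qquad B_n(t)=B(\sigma_n\cos(t-t_n);\rho_n).
\end{gather*}
All of these extend to entire functions of $t$. By \eqref{eqU},
\begin{equation}\label{eqUn}
\mathsf{A}(t)B_n(t)-\mathsf{B}(t)A_n(t)=U_n(t).
\end{equation}
The functions $A_n$ and $B_n$ are invariant under the reflection $t\mapsto t^*=2t_n-t$. Writing \eqref{eqUn} at $t$ and at $t^*$ and solving the two equations, we get
\begin{equation}\label{eqCramer}
\begin{aligned}
D_n(t)A_n(t)&=U_n(t)\mathsf{A}(t^*)-U_n(t^*)\mathsf{A}(t),\\
D_n(t)B_n(t)&=U_n(t)\mathsf{B}(t^*)-U_n(t^*)\mathsf{B}(t),
\end{aligned}
\end{equation}
where $D_n(t)=\mathsf{A}(t)\mathsf{B}(t^*)-\mathsf{B}(t)\mathsf{A}(t^*)$. Locally uniformly in $\mathbb{C}$,
\[
D_n(t)\to D(t)=\mathsf{A}(t)\mathsf{B}(-t)-\mathsf{B}(t)\mathsf{A}(-t).
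\]
Since $A_c$ is even and $B_c$ is odd, $D(\pi/2)=-2A_c(\eta)B_c(\eta)\ne0$. Thus $D\not\equiv0$.

\smallskip
\emph{Step 4: passage to the limit.} The $U_n$ lie in a finite dimensional space of entire functions. Fix a norm on it and put $\lambda_n=\|U_n\|$. For large $n$ we have $\lambda_n>0$. Otherwise \eqref{eqCramer} would give $A_n\equiv0$, hence $A(\,\cdot\,;\rho_n)\equiv0$, contrary to Lemma \ref{lemInd}. Along a subsequence, $U_n/\lambda_n$ converges locally uniformly to a function $U\not\equiv0$.

By \eqref{eqCramer}, the functions $A_n/\lambda_n$ and $B_n/\lambda_n$ remain bounded on every circle $|t|=R$ that contains no zero of $D$. By the maximum principle they remain bounded on every compact set. Every $s$ in a given disc equals $\sigma_n\cos(t-t_n)$ for some $t$ in a fixed disc. So the entire functions $A(s;\rho_n)/\lambda_n$ and $B(s;\rho_n)/\lambda_n$ are locally bounded, uniformly in $n$. Along a further subsequence they converge locally uniformly to an even function $A^*$ and an odd function $B^*$. By \eqref{eqUn},
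\[
\mathsf{A}(t)B^*(\cos t)-\mathsf{B}(t)A^*(\cos t)=U(t)\not\equiv0.
\]
Hence the entire function $E=A^*+B^*$ is not identically zero.

Expand $E(\theta\cdot\phi)=\sum_kg_k^*Z_k(\theta\cdot\phi)$ in $L^2(\omega)$. Then
\[
g_k^*=\lim_{n\to\infty}\frac{g_k(\rho_n)}{\lambda_n},\qquad 0<\sum_kN_k|g_k^*|^2<\infty.
\]
Divide \eqref{eqg}, taken at $\rho=\rho_n$, by $\lambda_n$, and let $n\to\infty$. Since $\rho_n\to\infty$, we obtain $g_{k-1}^*=g_{k+1}^*$ for all $k\ge1$. A nonzero periodic sequence is not square summable. This contradiction proves (i).
\end{proof}

\section{Discrete Orthogonality Measures}

Step 1 above excludes every measure that is not discrete, and in particular every rotation invariant one. The substance of Theorem \ref{thmMain}(i) therefore concerns discrete measures. We now show that there are many of them.

\begin{thm}\label{thmDisc}
The discrete measures in $V$ are weakly dense in $V$.
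\end{thm}

The proof needs an $L^1$ estimate. Its one variable part is the classical consequence of a finite logarithmic integral. Let $w$ be an even density as in (c), and let $\mu_w\in V$ be the rotation invariant measure with radial distribution $w(t)\,dt$.

\begin{lem}\label{lemL1}
For every $R>0$ there is a constant $C$ such that the homogeneous parts $P^{(j)}$ of any polynomial $P$ satisfy
\[
\sup_{|x|\le R}|P^{(j)}(x)|\le C\,2^{-j}\int_{|x|>R}|P|\,d\mu_w,\qquad j\ge0.
\]
\end{lem}

\begin{proof}
Let $f$ be a polynomial in one variable, and let $\Pi_\zeta(t)=|\operatorname{Im}\zeta|/(\pi|t-\zeta|^2)$. For nonreal $\zeta$ we have $\log|f(\zeta)|\le\int\Pi_\zeta\log|f|$. By Jensen's inequality and (c),
\[
|f(\zeta)|\le\exp\Big(-\int\Pi_\zeta\log w\Big)\int\Pi_\zeta|f|w\le\frac{C_L}{|\operatorname{Im}\zeta|}\int|f|w,\qquad|\zeta|\le L.
\]
On the circle $|\zeta|=L$ we have $|\zeta^2-L^2|=2L|\operatorname{Im}\zeta|$. The maximum principle, applied to $(\zeta^2-L^2)f(\zeta)$, shows that $f$ is bounded on each compact set by a constant times $\int|f|w$.

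Furthermore $\int|f|w\le C\int_{|t|>R}|f|w$. If not, there would be polynomials $f_n$ with $\int|f_n|w=1$ and $\int_{|t|>R}|f_n|w\to0$. A subsequence would converge locally uniformly to an entire function vanishing for real $|t|>R$, hence to zero. This would force $\int|f_n|w\to0$.

Apply these bounds to $f(t)=P(t\theta)$, use Cauchy's estimate on $|t|=4R$, and integrate over $\theta$. The result is
\[
\int_\Sp|P^{(j)}|\,d\omega\le C(4R)^{-j}\int_{|x|>R}|P|\,d\mu_w.
\]
By \eqref{eqZ}, $\sup_\Sp|P^{(j)}|\le(N_0+\dots+N_j)\int_\Sp|P^{(j)}|\,d\omega$. Since $N_0+\dots+N_j=O(2^j)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDisc}]
Let $\nu\in V$ and $0<\delta<1$. Let $f_1,\dots,f_m$ be continuous functions supported in $\Sigma_0=\{|x|\le R\}$. It suffices to find a discrete measure in $V$ that gives the $f_i$ the same integrals as $\nu_0=(1-\delta)\nu+\delta\mu_w$.

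For $n\ge1$ put $\Sigma_n=\{R+n-1<|x|\le R+n\}$. Suppose that $\nu_n\in V$ has finite support on $\Sigma_0\cup\dots\cup\Sigma_{n-1}$ and satisfies $\nu_n\ge2^{-n}\delta\mu_w$ elsewhere. This holds for $n=0$. Let $\xi$ be the restriction of $\nu_n$ to $\Sigma_n$. Richter's theorem gives a finitely supported measure $\xi'$ on $\Sigma_n$ that agrees with $\xi$ on the $f_i$ and on the polynomials of degree at most $N$. If $N$ is large enough, Lemma \ref{lemL1} shows that every polynomial $P$ satisfies
\[
\Big|\int P\,d(\xi-\xi')\Big|\le2\sum_{j>N}\sup_{|x|\le R+n}|P^{(j)}(x)|\le2^{-n-1}\delta\int_{|x|>R+n}|P|\,d\mu_w.
\]
By the Hahn--Banach theorem there is a function $u$, vanishing for $|x|\le R+n$, such that $|u|\le2^{-n-1}\delta$ and $\int P\,d(\xi-\xi')=\int Pu\,d\mu_w$ for all $P$. Then
\[
\nu_{n+1}=\nu_n-\xi+\xi'+u\mu_w
\]
belongs to $V$ and satisfies the induction hypothesis.

Let $\nu^*$ be the measure that agrees with $\nu_{n+1}$ on $|x|\le R+n$ for every $n$. It is discrete and gives the $f_i$ the required integrals. It belongs to $V$ because
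\[
\int_{|x|>R+n}|x|^{2j}d\nu_{n+1}\le(R+n)^{-2}\int|x|^{2j+2}d\mu\to0,\qquad n\to\infty.\qedhere
\]
\end{proof}

\section{Applications}

We return to the polynomials \eqref{eqh}. Let $d=2$, and let $\mu$ be the probability measure in \eqref{eqorth}, which is indeterminate \cite[\S4]{IZ}. The $h_{m,n}(z,\bar z|q)$ form a basis of the complex polynomials on $\R^2$, and $h_{0,0}=1$. Their normalized orthogonality measures are therefore exactly the elements of $V$. For Jackson's second $q$-Bessel function we use the abbreviation
\[
\cJ_k(r)=J_k^{(2)}(2r;q)=\sum_{j=0}^\infty\frac{(-1)^jq^{j(j+k)}r^{k+2j}}{(q;q)_j(q;q)_{j+k}}.
\]

\begin{thm}\label{thmBes}
For every normalized orthogonality measure $\nu$ of the $h_{m,n}$, the functions
\[
z=re^{i\alpha}\ \mapsto\ q^{n(n+1)/4}\sqrt{1-q^{n+1}}\;\frac{\cJ_{n+1}(r)}{r}\,e^{ik\alpha},\qquad n\ge0,\quad k=-n,-n+2,\dots,n,
\]
form an orthonormal basis of the closed span of the $h_{m,n}$ in the complex space $L^2(\nu)$. For $z=re^{i\alpha}$ and $\zeta=\rho e^{i\beta}$ we have the bilinear generating function
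\begin{multline}\label{eqbil}
\sum_{m,n=0}^\infty\frac{q^{(m-n)^2/2+(m+n)/2}}{(q;q)_m(q;q)_n}\,h_{m,n}(z,\bar z|q)\,\overline{h_{m,n}(\zeta,\bar\zeta|q)}\\
=\sum_{k=-\infty}^\infty q^{|k|(|k|+1)/2}e^{ik(\alpha-\beta)}\,\frac{r\cJ_{|k|+1}(r)\cJ_{|k|}(\rho)-\rho\cJ_{|k|}(r)\cJ_{|k|+1}(\rho)}{r^2-\rho^2},
\end{multline}
where the quotient is extended to $r=\rho$ by continuity.
\end{thm}

\begin{proof}
By \eqref{eqh}, $h_{n+k,n}(z,\bar z|q)=(-1)^n(q;q)_nz^kL_n^{(k)}(|z|^2)$, where
\[
L_n^{(k)}(x)=\sum_{j=0}^n\frac{(q;q)_{n+k}\,q^{j(j+k)}(-x)^j}{(q;q)_{n-j}(q;q)_{j+k}(q;q)_j}
\]
is the $q$-Laguerre polynomial. The polynomials $r^kL_n^{(k)}(r^2)$, $n\ge0$, form an orthogonal basis of the closed span of $F_k,F_{k+2},\dots$, with norms given by \eqref{eqorth}. Hence
\[
K_k(r,\rho)=q^{k(k+1)/2}(r\rho)^k\sum_{n=0}^\infty\frac{q^n(q;q)_n}{(q;q)_{n+k}}L_n^{(k)}(r^2)L_n^{(k)}(\rho^2).
\]
The explicit sum shows that $q^nL_n^{(k)}=L_n^{(k+1)}-L_{n-1}^{(k+1)}$, with $L_{-1}^{(k+1)}=0$, and that $r^kL_n^{(k)}(r^2)\to\cJ_k(r)$ as $n\to\infty$. Comparing the coefficients of $\rho^k$ in $K_k(r,\rho)$, we find
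\[
\kappa_kF_k(r)=\frac{q^{k(k+1)/2}}{(q;q)_k}\,r^k\sum_{n=0}^\infty q^nL_n^{(k)}(r^2)=\frac{q^{k(k+1)/2}}{(q;q)_k}\,\frac{\cJ_{k+1}(r)}{r}.
\]
It follows that $\kappa_k^2=q^{k(k+1)/2}/((q;q)_k(q;q)_{k+1})$ and
\[
F_k(r)=q^{k(k+1)/4}\sqrt{1-q^{k+1}}\,\frac{\cJ_{k+1}(r)}{r},\qquad G_k(r)=\frac{q^{k(k+1)/4}}{\sqrt{1-q^{k+1}}}\,\cJ_k(r).
\]
The formula for $G_k$ comes from \eqref{eqrec} when $k\ge1$. When $k=0$ it comes from the identity
\begin{equation}\label{eqJ}
(1-q)\cJ_1(r)/r=\cJ_0(r)+q\cJ_2(r),
\end{equation}
which is checked on the power series. Now apply Theorem \ref{thmK} and \eqref{eqCD}.
\end{proof}

\begin{thm}\label{thmh}
Let $0<q<1$.
\begin{itemize}
\item[(i)] For every orthogonality measure $\nu$ of the $h_{m,n}$ and every $2\le p<\infty$, the closed span of the $h_{m,n}$ has infinite codimension in $L^p(\nu)$.
\item[(ii)] Let $r_1<r_2<\cdots$ be the positive zeros of $\cJ_1$, and let $\omega_r$ be the uniform probability measure on $|z|=r$. Then
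\begin{equation}\label{eqKrein}
\nu=(1-q)\delta_0+\sum_{j=1}^\infty\frac{2}{\cJ_0(r_j)\cJ_1'(r_j)}\,\omega_{r_j}
\end{equation}
is an orthogonality measure, and the $h_{m,n}$ are complete in $L^p(\nu)$ for all $1\le p<2$.
\item[(iii)] Every orthogonality measure is a weak limit of discrete orthogonality measures.
\end{itemize}
\end{thm}

\begin{proof}
Parts (i) and (iii) are cases of Theorems \ref{thmMain} and \ref{thmDisc}. For (ii) we check that \eqref{eqKrein} is $\mu_{\tau_0}$. We have
\[
\sum_nP_n(r)P_n(\rho)=K_0(r,\rho)+K_1(r,\rho).
\]
So by (b) the atoms of $\tau_0$ are the zeros of $rK_0(r,0)=\cJ_1(r)$, and the mass at $0$ is $1/K_0(0,0)=1-q$. From \eqref{eqCD} and \eqref{eqJ} we get
\[
K_0(r_j,r_j)=K_1(r_j,r_j)=\tfrac12\cJ_0(r_j)\cJ_1'(r_j).
\]
The two atoms $\pm r_j$ therefore carry together the mass shown in \eqref{eqKrein}.
\end{proof}

In the variable $|z|^2$, the measure \eqref{eqKrein} is the Krein solution of a $q$-Laguerre moment problem; see \cite{Moak} and \cite{Chr} for that problem and its $N$-extremal solutions. Parts (i) and (iii) of Theorem \ref{thmh}, and part (ii) with the measure $\mu_{\tau_0}$, hold equally for every family in \cite{IZ2} that is orthogonal with respect to an indeterminate rotation invariant measure.

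\end{document}
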